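\documentclass[reqno,12pt]{amsart}
\usepackage{enumerate,amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Sc{{\mathcal S}}
\def\Dc{{\mathcal D}}
\def\Cc{{\mathcal C}}
\def\m{{\mathfrak m}}
\def\one{{\mathbf 1}}
\def\eps{{\varepsilon}}
\def\la{{\lambda}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Criteria for differentiability in Schatten norms]{Pointwise and trace norm criteria for higher order differentiability of operator functions}
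\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{47B49, 47B10, 47A55}
\keywords{Differentiation of operator functions, Schatten-von Neumann classes, Schur multipliers}

\begin{abstract}
We obtain necessary and sufficient conditions on a scalar function $f$ for the associated operator function to be $n$ times Fr\'echet $\Sc^p$-differentiable, $1\le p<\infty$:
\begin{enumerate}[(i)]
\item for $1<p<\infty$, this holds at a given self-adjoint operator $A$ if and only if $f$ is $n$ times differentiable uniformly on the spectrum of $A$, with derivatives bounded there;
\item for $p=1$ and $n\ge2$, this holds at every bounded self-adjoint operator if and only if $f\in C^n(\R)$ and an explicit oscillation of the Taylor remainders of $f$ vanishes at small scales; unbounded operators are treated as well;
\item for $p=1$ and $n\ge2$, a concave modulus of continuity $\omega$ of $f^{(n)}$ guarantees differentiability at all bounded self-adjoint operators if and only if $\omega(r)\log\log(1/r)\to0$ as $r\to0$.
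\end{enumerate}
The first result localizes the theorems of Le Merdy--Skripka and Le Merdy--McDonald to a single operator. The other two replace the known sufficient conditions in the trace norm by a criterion. As a tool, we compute the Schur multiplier norm of a matrix $[c_{\max(i,j)}]$ up to absolute constants.
\end{abstract}

\maketitle

\section{Introduction}

The question of how much smoothness of $f$ is inherited by the map $A\mapsto f(A)$ goes back to \cite{DK}. We study it for Fr\'echet derivatives of arbitrary order $n$, with perturbations and increments measured in the Schatten norm $\|\cdot\|_p$. Two problems are addressed: differentiability at an individual operator when $1<p<\infty$, and differentiability at the endpoint $p=1$.

For $1<p<\infty$, the first order theory was developed in \cite[Section 7]{KPSS}. Le Merdy and Skripka \cite[Theorem 3.6]{LMS} showed that $C^n(\R)$ is the class of functions that are $n$ times continuously Fr\'echet $\Sc^p$-differentiable at all bounded self-adjoint operators, and they gave sufficient conditions for unbounded operators. Le Merdy and McDonald \cite{LMM} then proved that differentiability at all self-adjoint operators is equivalent to boundedness of $f',\dots,f^{(n)}$ together with uniform continuity of $f^{(n)}$. G\^ateaux derivatives were studied under weaker hypotheses in \cite{Co}, and in noncommutative $L_p$-spaces in \cite{CCGP}. The higher order Fr\'echet criteria just quoted concern all operators at once, and so they require regularity of $f$ on the whole line.

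For $p=1$, the known necessary conditions and sufficient conditions do not meet. Building on \cite{Pe3}, it was shown in \cite[Theorem 4.1]{LMS} that $f\in B^1_{\infty1}(\R)\cap B^n_{\infty1}(\R)$ is sufficient. For bounded operators, Nikitopoulos \cite{Ni} recently obtained an abstract sufficient condition based on polynomial approximation. It applies in every symmetrically normed ideal to the class $VC^n(\R)\supset B^n_{\infty1}(\R)$ of functions whose divided differences of order at most $n$ belong locally to the Varopoulos algebra. In the other direction, $f^{(n)}$ must be uniformly continuous \cite[Comment 3]{LMM}.

We prove (see Theorem \ref{point}) that for $1<p<\infty$ both differentiability and continuous differentiability of order $n$ at a fixed $A$ are equivalent to scalar conditions along $\sigma(A)$. These conditions do not depend on $p$, on multiplicities, or on the spectral type of $A$. We also characterize (see Theorems \ref{global} and \ref{local}) the functions that are $n$ times Fr\'echet $\Sc^1$-differentiable, $n\ge2$, at all self-adjoint operators and at all bounded ones. It follows (see Corollary \ref{loglog}) that the sharp threshold for the modulus of continuity of $f^{(n)}$ is $o(1/\log\log(1/r))$. The resulting class is strictly larger than $VC^n(\R)$, and $f^{(n-1)}$ need not even be locally operator Lipschitz (see Example \ref{riesz}). We do not treat the case $p=n=1$, nor $\Sc^1$-differentiability at an individual operator.

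For $1<p<\infty$ we use Whitney's extension theorem to split $f$ into a function covered by \cite{LMM} and a function that is flat on $\sigma(A)$. The necessity part adapts the rank one tests of \cite{KPSS,LMS,LMM}. For $p=1$ we reduce the problem to Schur multipliers obtained by freezing the inner variables of $f^{[n]}$, an idea used for bilinear multipliers in \cite{CLPST}. We then show that, up to a bounded error, these multipliers are governed by matrices $[c_{\max(i,j)}]$. Kernels and multipliers of this form were studied by Aleksandrov, Janson, Peller and Rochberg \cite{AJPR}, who found a necessary condition and a sufficient condition for such kernels to be of trace class, with a gap between the two. Lemma \ref{max} supplies the two-sided estimate that we need. Iterated logarithms have appeared earlier in Kato's work on the absolute value \cite{Ka} (see also \cite{AP}) and in the counterexample of \cite{CLPST}.

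Throughout, operators act on a separable infinite-dimensional Hilbert space, $\Sc^p_{sa}$ is the self-adjoint part of $\Sc^p$, and $uv^*$ is the operator $x\mapsto\langle x,v\rangle u$. The letter $C$ denotes constants that depend at most on the exponent $p$ and the order of differentiation. We write $C^n_{ub}(\R)$ for the set of $f\in C^n(\R)$ such that $f',\dots,f^{(n)}$ are bounded and $f^{(n)}$ is uniformly continuous. We fix a smooth $\rho\ge0$ with integral $1$ and support in $(-1,1)$, and put $\rho_\eps(x)=\eps^{-1}\rho(x/\eps)$. For $f\in C^n(\R)$, the divided difference $f^{[n]}$ is a continuous symmetric function on $\R^{n+1}$, bounded by $\|f^{(n)}\|_\infty/n!$.

\section{Multiple operator integration}

Let $k\ge1$, let $A_0,\dots,A_k$ be self-adjoint, and put $E^j_{l,r}=E_{A_j}([l/r,(l+1)/r))$. For $g\in C^k(\R)$ with $g^{(k)}$ bounded, the multiple operator integral of \cite{PSS} is
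\begin{multline}\label{moi}
T^{A_0,\dots,A_k}_{g^{[k]}}(X_1,\dots,X_k)\\
=\lim_{r\to\infty}\lim_{M\to\infty}\sum_{|l_j|\le M}g^{[k]}\Big(\frac{l_0}r,\dots,\frac{l_k}r\Big)E^0_{l_0,r}X_1E^1_{l_1,r}\cdots X_kE^k_{l_k,r}.
\end{multline}
For $X_j\in\Sc^p$, $1<p<\infty$, the limits exist in $\Sc^p$. For $X_j\in\Sc^1$ we take them in $\Sc^2$. We set
\[
L_k(g,A)(X_1,\dots,X_k)=\sum_{\sigma\in\mathrm{Sym}_k}T^{A,\dots,A}_{g^{[k]}}(X_{\sigma(1)},\dots,X_{\sigma(k)}).
\]
The following results are known.

\begin{theorem}\label{known}
Let $1<p<\infty$, and let $A,B$ be self-adjoint with $A-B\in\Sc^p$.
\begin{enumerate}[\rm(a)]
\item \cite{PS} If $g$ is Lipschitz, then $\|g(A)-g(B)\|_p\le C\|g'\|_\infty\|A-B\|_p$.
\item \cite{PSS}, \cite[Theorem 2.2]{LMS} The $\Sc^p$-norm of \eqref{moi} is at most $C\|g^{(k)}\|_\infty\prod_j\|X_j\|_p$.
\item \cite[Lemma 3.11]{LMS} If $g\in C^{k+1}(\R)$, the derivatives $g^{(k)},g^{(k+1)}$ are bounded, and $X_j\in\Sc^p$, then $(T^{A,\dots,A}_{g^{[k]}}-T^{B,\dots,B}_{g^{[k]}})(X_1,\dots,X_k)$ is a sum of $k+1$ terms
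\[
T^{B_0,\dots,B_{k+1}}_{g^{[k+1]}}(X_1,\dots,X_{i-1},A-B,X_i,\dots,X_k),\qquad B_j\in\{A,B\}.
\]
\item \cite{LMM} If $g\in C^n_{ub}(\R)$, then $X\mapsto g(A+X)-g(A)$ is a $C^n$ map from $\Sc^p_{sa}$ to $\Sc^p$. Its $k$th derivative at $X$ is $L_k(g,A+X)$ for $1\le k\le n$.
\end{enumerate}
\end{theorem}

The Schur multiplier norm $\|\varphi\|_\m$ of a function $\varphi$ on a product of two sets is the supremum of $\|[\alpha_x\varphi(x,z)\beta_z]\|_1$ over finitely supported $\alpha,\beta$ of unit $\ell^2$-norm. We use its standard properties freely (see \cite[Chapter 5]{Pi} and \cite{AP}).
\begin{itemize}
\item It is submultiplicative, dominates the supremum norm, and does not increase under separate substitutions in $x$ and $z$.
\item For Hilbert space valued $a,b$ we have $\|\langle a(x),b(z)\rangle\|_\m\le\sup\|a\|\sup\|b\|$.
\item The norm of a block diagonal function is the supremum of the norms of its blocks.
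\item On $\{1,\dots,M\}^2$ we have $\|\one_{i>j}\|_\m\le C\log(M+1)$ \cite{KP}.
\end{itemize}

For $g\in C^k(\R)$ and an open interval $I$, put
\[
N_k(g;I)=\sup_{y\in I^{k-1}}\big\|g^{[k]}(\cdot,y,\cdot)|_{I\times I}\big\|_\m,\qquad N_k(g)=N_k(g;\R).
\]
A function $g\in C^1(\R)$ is operator Lipschitz exactly when $N_1(g)<\infty$ \cite{AP}. Peller's Besov estimate \cite{Pe2} implies
\begin{equation}\label{N1}
N_1(g)\le C(\|g\|_\infty+\|g''\|_\infty),\qquad g\in C^2(\R).
\end{equation}
We denote by $A_I$ a diagonal self-adjoint operator whose eigenvalues are the rational points of $I$, each with infinite multiplicity.

\begin{lemma}\label{slices}
Let $g\in C^k(\R)$ with $g^{(k)}$ bounded.
\begin{enumerate}[\rm(i)]
\item The $\Sc^1$-norm of \eqref{moi} is at most $N_k(g)\prod_j\|X_j\|_1$.
\item $N_k(g;I)$ is at most the norm of $L_k(g,A_I)\colon(\Sc^1)^k\to\Sc^1$.
\end{enumerate}
\end{lemma}

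\begin{proof}
(i) By the Schmidt decomposition and Theorem \ref{known}(b) with $p=2$, we may assume that $X_j=u_jv_j^*$ with unit vectors $u_j,v_j$. Fix $l_1,\dots,l_{k-1}$ in a finite sum from \eqref{moi}. The sum over $l_0,l_k$ has trace norm at most
\[
N_k(g)\prod_{j=1}^{k-1}|\langle E^j_{l_j,r}u_{j+1},v_j\rangle|,
\]
and $\sum_l|\langle E^j_{l,r}u_{j+1},v_j\rangle|\le1$ for each $j$. It remains to note that closed balls of $\Sc^1$ are closed in $\Sc^2$.

(ii) By continuity it suffices to consider rational $y_1,\dots,y_{k-1}\in I$ and $x,z$ in a finite set of rational points of $I$. Choose an orthonormal family of eigenvectors $a_x,b_z,e_j$ of $A_I$ with eigenvalues $x,z,y_j$, respectively. Put $e_0=\sum\alpha_xa_x$, $e_k=\sum\overline{\beta_z}b_z$ and $X_j=e_{j-1}e_j^*$. Then $X_iE_{A_I}(\Delta)X_j=0$ unless $j=i+1$. Only the identity permutation contributes to $L_k(g,A_I)(X_1,\dots,X_k)$, which therefore equals $\sum_{x,z}\alpha_xg^{[k]}(x,y,z)\beta_z\,a_xb_z^*$.
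\end{proof}

\section{Differentiability in $\Sc^p$, $1<p<\infty$}

We use the notion of differentiability from \cite[Definition 3.2]{LMS}. Let $f$ be Lipschitz, $A=A^*$, $1\le p<\infty$, and
\[
\psi(X)=f(A+X)-f(A).
\]
The function $f$ is \emph{$n$ times Fr\'echet $\Sc^p$-differentiable at $A$} if $\psi$ maps a neighborhood of $0$ in $\Sc^p_{sa}$ into $\Sc^p$, is $n-1$ times Fr\'echet differentiable there, and $D^{n-1}\psi$ is Fr\'echet differentiable at $0$. Here $D^0\psi=\psi$. The differentiability is \emph{continuous} if, in addition, $D^n\psi$ exists near $0$ and is continuous at $0$. We write $D^k_pf(A+X)$ for $D^k\psi(X)$, extended to a complex multilinear map. Only the values of $f$ near $\sigma(A)$ matter, so for bounded $A$ we also allow locally Lipschitz $f$.

For a closed set $\Sigma\subset\R$, let $\Sigma_\eta=\{x:\dist(x,\Sigma)<\eta\}$.

\begin{definition}
We write $f\in\Dc^n(\Sigma)$ if $f$ is $n-1$ times differentiable on some $\Sigma_\eta$, the derivatives $f',\dots,f^{(n)}$ exist and are bounded on $\Sigma$, and
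\begin{equation}\label{unif}
\sup_{\la\in\Sigma}\big|f^{(n-1)}(\la+t)-f^{(n-1)}(\la)-tf^{(n)}(\la)\big|=o(t),\qquad t\to0.
\end{equation}
We write $f\in\Cc^n(\Sigma)$ if $f$ is $n$ times differentiable on some $\Sigma_\eta$, the derivatives $f',\dots,f^{(n)}$ are bounded on $\Sigma$, and
\[
\sup_{\la\in\Sigma}|f^{(n)}(\la+t)-f^{(n)}(\la)|\to0,\qquad t\to0.
\]
\end{definition}

Clearly $\Dc^{n+1}(\Sigma)\subset\Cc^n(\Sigma)\subset\Dc^n(\Sigma)$. Applying \eqref{unif} to $(\la,t)$ and to $(\la+t,-t)$ shows that $f^{(n)}|_\Sigma$ is uniformly continuous for $f\in\Dc^n(\Sigma)$. In particular, $\Dc^n(\R)=\Cc^n(\R)=C^n_{ub}(\R)$.

\begin{theorem}\label{point}
Let $1<p<\infty$, $n\in\N$, let $f$ be Lipschitz, and let $A=A^*$.
\begin{enumerate}[\rm(i)]
\item $f$ is $n$ times Fr\'echet $\Sc^p$-differentiable at $A$ if and only if $f\in\Dc^n(\sigma(A))$.
\item $f$ is $n$ times continuously Fr\'echet $\Sc^p$-differentiable at $A$ if and only if $f\in\Cc^n(\sigma(A))$.
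\end{enumerate}
In either case there is $F\in C^n_{ub}(\R)$ with $F^{(j)}=f^{(j)}$ on $\sigma(A)$ for $0\le j\le n$. For every such $F$ we have $D^k_pf(A)=L_k(F,A)$, $1\le k\le n$.
\end{theorem}

\begin{remark}
Operators with spectrum $\R$ or $[-R,R]$ give back the criteria of \cite{LMM} and \cite[Theorem 3.6]{LMS}. For a general $A$, the function can be much rougher than those criteria allow. For instance, let $A$ be bounded, $n\ge2$, and
\[
f^{(n-1)}(x)=\dist(x,\sigma(A))^2\,w(x),
\]
with $w$ bounded, continuous and nowhere differentiable. Then (i) applies, although $f^{(n)}$ exists at almost no point outside $\sigma(A)$.
\end{remark}

We begin the proof with the necessary conditions, which are valid for $p=1$ as well.

\begin{proposition}\label{nec}
Let $1\le p<\infty$. If $f$ is $n$ times Fr\'echet $\Sc^p$-differentiable at $A$, then $f\in\Dc^n(\sigma(A))$. If the differentiability is continuous, then $f\in\Cc^n(\sigma(A))$.
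\end{proposition}

\begin{proof}
Let $\psi$ be $n-1$ times differentiable on the ball $\|X\|_p<2\eta$, and put
\begin{equation}\label{gamma}
\gamma(s)=\sup_{\|X\|_p\le s}\big\|D^{n-1}\psi(X)-D^{n-1}\psi(0)-D^n\psi(0)(\,\cdot\,,X)\big\|=o(s).
\end{equation}
Fix $\la\in\sigma(A)$ and choose unit vectors $e_m$ in the domain of $A$ with $w_m=(A-\la)e_m\to0$. Put
\[
P_m=e_me_m^*,\qquad Z_m=\langle w_m,e_m\rangle P_m-w_me_m^*-e_mw_m^*.
\]
Then $Z_m=Z_m^*$, $\|Z_m\|_1\to0$ and $(A+Z_m)e_m=\la e_m$. Hence
\[
\psi(Z_m+tP_m)-\psi(Z_m)=(f(\la+t)-f(\la))P_m.
\]
Taking $m$ large, we see that $f$ is $n-1$ times differentiable on $(\la-\eta,\la+\eta)$ and that
\begin{equation}\label{rank1}
f^{(k)}(\la+t)=\big\langle D^k\psi(Z_m+tP_m)(P_m,\dots,P_m)e_m,e_m\big\rangle
\end{equation}
for $|t|<\eta$ and $1\le k\le n-1$. Since $D^k\psi$ is continuous at $0$ for these $k$, we obtain $|f^{(k)}(\la)|\le\|D^k\psi(0)\|$.

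Let $a_m=\langle D^n\psi(0)(P_m,\dots,P_m)e_m,e_m\rangle$. Passing to a subsequence, we may assume that $a_m\to a$, where $|a|\le\|D^n\psi(0)\|$. For $0<|t|<\eta$ and large $m$,
\[
|f^{(n-1)}(\la+t)-f^{(n-1)}(\la)-ta_m|\le\gamma(2|t|)+\gamma(\|Z_m\|_p).
\]
Letting $m\to\infty$ gives $f^{(n)}(\la)=a$ and \eqref{unif}, because $\gamma$ does not depend on $\la$.

In the continuous case, \eqref{rank1} also holds for $k=n$ after $\eta$ is decreased. Then
\[
|f^{(n)}(\la+t)-f^{(n)}(\la)|\le2\sup_{\|X\|_p\le2|t|}\|D^n\psi(X)-D^n\psi(0)\|,
\]
and the right-hand side tends to $0$ with $t$.
\end{proof}

In the rest of this section $1<p<\infty$, $\Sigma=\sigma(A)$ and $d=\dist(\cdot,\Sigma)$. Since $d$ is Lipschitz and $d(A)=0$, Theorem \ref{known}(a) gives
\begin{equation}\label{dist}
\|d(A+X)\|_p\le C\|X\|_p,\qquad X\in\Sc^p_{sa}.
\end{equation}

\begin{lemma}\label{bound}
Let $u$ be $k$ times differentiable on $\R$ with $u',\dots,u^{(k)}$ bounded. If $u$ is $k$ times Fr\'echet $\Sc^p$-differentiable at $B$, then $\|D^k_pu(B)\|\le C\|u^{(k)}\|_\infty$.
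\end{lemma}

\begin{proof}
For $k=1$ use Theorem \ref{known}(a). If $k\ge2$, then $u\in C^{k-1}_{ub}(\R)$, so $D^{k-1}_pu(B+X)=L_{k-1}(u,B+X)$. Parts (b) and (c) of Theorem \ref{known} give
\[
\|L_{k-1}(u*\rho_\eps,B+X)-L_{k-1}(u*\rho_\eps,B)\|\le C\|u^{(k)}\|_\infty\|X\|_p.
\]
As $\|(u-u*\rho_\eps)^{(k-1)}\|_\infty\to0$, part (b) yields the same inequality for $u$. This bounds the derivative of $D^{k-1}_pu$ at $B$.
\end{proof}

\begin{lemma}\label{stable}
If $f\in\Cc^k(\Sigma)$, then $f\in\Dc^k(\sigma(A+X))$ for all sufficiently small $X\in\Sc^p_{sa}$.
\end{lemma}

\begin{proof}
Choose $\eta$ so small that $f^{(k)}$ is bounded on $\Sigma_\eta$. Then $f',\dots,f^{(k-1)}$ are bounded there too. Let $\|X\|_p<\eta/2$, so that $\sigma(A+X)\subset\Sigma_{\eta/2}$. Put
\[
\omega(r)=\sup\{|f^{(k)}(\la+t)-f^{(k)}(\la)|:\la\in\Sigma,\ |t|\le r\}.
\]
If $0<\eps<\eta/2$, $d(\mu)\le\eps$ and $|t|\le\eps$, the mean value inequality gives
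\[
|f^{(k-1)}(\mu+t)-f^{(k-1)}(\mu)-tf^{(k)}(\mu)|\le2\omega(2\eps)|t|.
\]
By \eqref{dist}, $d(A+X)$ is compact, so only finitely many $\mu\in\sigma(A+X)$ satisfy $d(\mu)>\eps$. At each of them the left-hand side is $o(t)$. Since $\omega(2\eps)\to0$ as $\eps\to0$, the lemma follows.
\end{proof}

\begin{lemma}\label{whitney}
If $f\in\Dc^n(\Sigma)$ is Lipschitz, then there is $F\in C^n_{ub}(\R)$ with $F^{(j)}=f^{(j)}$ on $\Sigma$ for $0\le j\le n$.
\end{lemma}

\begin{proof}
Subtracting $f*\rho\in C^n_{ub}(\R)$, we may assume that $f$ is bounded. Integration of \eqref{unif}, together with the uniform continuity of $f^{(n)}|_\Sigma$, shows that
\[
\Big|f^{(j)}(\mu)-\sum_{i=0}^{n-j}\frac{f^{(j+i)}(\la)}{i!}(\mu-\la)^i\Big|\le\omega(|\mu-\la|)\,|\mu-\la|^{n-j}
\]
for $0\le j\le n$ and $\la,\mu\in\Sigma$, where $\omega$ is bounded and $\omega(0+)=0$. For $|\mu-\la|$ bounded below, this uses only that $f,\dots,f^{(n)}$ are bounded on $\Sigma$. We may replace $\omega$ by a concave majorant with the same properties.

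By the $C^{n,\omega}$ version of Whitney's theorem (\cite{Gl}, \cite[Chapter VI]{St}), a bounded jet satisfying these inequalities is the jet of a function $F\in C^n(\R)$ such that $F,\dots,F^{(n)}$ are bounded and $F^{(n)}$ has modulus of continuity $O(\omega)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{point}]
Necessity is Proposition \ref{nec}. We prove sufficiency by induction on $n$, for all $f$ and $A$.

Let $f\in\Dc^n(\Sigma)$, let $F$ be as in Lemma \ref{whitney}, and put $v=f-F$. In view of Theorem \ref{known}(d), it suffices to treat $v$ and to show that its derivatives at $A$ vanish. The function $v$ is Lipschitz, belongs to $\Dc^n(\Sigma)$, and $v,\dots,v^{(n)}$ vanish on $\Sigma$. Therefore
\begin{equation}\label{flat}
|v^{(j)}(x)|\le\eps(r)\,d(x)^{n-j},\qquad x\in\Sigma_{4r},\quad0\le j\le n-1,
\end{equation}
where $\eps(r)\to0$ as $r\to0$.

If $n=1$, then \eqref{flat} and \eqref{dist} give $\|v(A+X)\|_p\le C\eps(r)\|X\|_p$ for $\|X\|_p\le r$. This proves (i) in this case.

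Let $n\ge2$. By Lemma \ref{stable} and the induction hypothesis, $v$ is $n-1$ times Fr\'echet $\Sc^p$-differentiable at $A+X$ for all small $X$. The function $\chi_r=\one_{\Sigma_{3r}}*\rho_r$ equals $1$ on $\Sigma_{2r}$, is supported in $\Sigma_{4r}$, and satisfies $|\chi_r^{(j)}|\le Cr^{-j}$. By \eqref{flat} and the Leibniz rule, $\|(\chi_rv)^{(k)}\|_\infty\le C\eps(r)r^{n-k}$ for $k\le n-1$. If $\|X\|_p\le r$, the operator functions of $v$ and $\chi_rv$ agree near $A+X$. Thus Lemma \ref{bound} gives, for small $r$,
\begin{equation}\label{small}
\|D^k_pv(A+X)\|\le C\eps(r)r^{n-k},\qquad\|X\|_p\le r,\quad1\le k\le n-1.
\end{equation}
Taking $X=0$ and $r\to0$, we get $D^k_pv(A)=0$. Taking $r=\|X\|_p$, we get $\|D^{n-1}_pv(A+X)\|=o(\|X\|_p)$. Hence $D^n_pv(A)$ exists and equals $0$, which proves (i).

Finally, let $n\ge1$ and $f\in\Cc^n(\Sigma)$. By Lemma \ref{stable} and part (i), $D^n_pv(A+X)$ exists for small $X$. Now \eqref{flat} also holds for $j=n$, so the same cutoff argument gives \eqref{small} for $k=n$. This proves (ii).
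\end{proof}

\section{Differentiability in $\Sc^1$}

The criterion in the trace norm involves the normalized Taylor remainder
\[
R_yf(h)=f^{[n]}(y+h,y,\dots,y)=\frac1{h^n}\Big(f(y+h)-\sum_{k<n}\frac{f^{(k)}(y)}{k!}h^k\Big).
\]
We measure its oscillation as $h$ runs through different scales.

An interval $Q=[j4^{-l},(j+1)4^{-l})\subset[0,1)$, with integers $j,l\ge0$, is called \emph{$4$-adic}. For a step function $G$ on $[0,1)$, let $G_Q$ be its mean over $Q$, and put
\[
m(Q)=\int_Q|G-G_Q|^2,\qquad V(G)=\sum_{Q\ 4\text{-adic}}\big(|Q|\,m(Q)\big)^{1/2}.
\]
The sum is finite, because at each level only the intervals containing a jump of $G$ contribute. For $c\in\C^M$, let $W(c)$ be the supremum of $V(G)$ over all step functions $G$ that take the values $c_1,\dots,c_M$ on consecutive, possibly empty, intervals covering $[0,1)$. Then $W$ is a seminorm that vanishes on constant vectors.

Put $\kappa(h)=\lfloor\log_2|h|\rfloor$. A finite sequence $(h_i)$ of nonzero real numbers, of arbitrary signs, is called \emph{lacunary} if $\kappa(h_i)$ is strictly increasing. For such a sequence and $D>0$,
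\begin{equation}\label{lac}
\sum_{|h_i|\le D}|h_i|\le4D,\qquad\sum_{|h_i|>D}|h_i|^{-1}\le4/D.
\end{equation}

\begin{definition}
For $f\in C^n(\R)$, $\delta>0$ and $K\subset\R$, let
\[
\Theta_n(f;\delta,K)=\sup W\big((R_yf(h_i))_i\big),
\]
where $y$ runs over $K$ and $(h_i)$ runs over the lacunary sequences in $[-\delta,\delta]$. We write $\Theta_n(f;\delta)$ when $K=\R$.
\end{definition}

The main results of this section are the following.

\begin{theorem}\label{global}
Let $n\ge2$ and let $f$ be Lipschitz. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $f$ is $n$ times Fr\'echet $\Sc^1$-differentiable at every self-adjoint operator.
\item $f$ is $n$ times continuously Fr\'echet $\Sc^1$-differentiable at every self-adjoint operator.
\item $f$ is operator Lipschitz, $f\in C^n_{ub}(\R)$, and $\lim_{\delta\to0}\Theta_n(f;\delta)=0$.
\end{enumerate}
In this case $D_1^kf(A)=L_k(f,A)$ for $1\le k\le n$.
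\end{theorem}

By \eqref{N1}, the operator Lipschitz condition restricts a $C^2$ function only at infinity. It disappears for bounded operators.

\begin{theorem}\label{local}
Let $n\ge2$ and let $f$ be locally Lipschitz. Then $f$ is $n$ times Fr\'echet $\Sc^1$-differentiable at every bounded self-adjoint operator if and only if $f\in C^n(\R)$ and $\lim_{\delta\to0}\Theta_n(f;\delta,K)=0$ for every compact $K\subset\R$. The differentiability is then continuous.
\end{theorem}

\begin{corollary}\label{loglog}
Let $n\ge2$, and let $\omega$ be a continuous, concave, nondecreasing function on $[0,\infty)$ with $\omega(0)=0$. The following are equivalent.
\begin{enumerate}[\rm(i)]
\item $\omega(r)\log\log(1/r)\to0$ as $r\to0$.
\item Every $f\in C^n(\R)$ with $|f^{(n)}(x)-f^{(n)}(z)|\le\omega(|x-z|)$ is $n$ times Fr\'echet $\Sc^1$-differentiable at every bounded self-adjoint operator.
\end{enumerate}
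If {\rm(i)} holds and such an $f$ is also operator Lipschitz with $f',\dots,f^{(n)}$ bounded, then $f$ satisfies the conditions of Theorem \ref{global}.
\end{corollary}

The proofs rest on two estimates for Schur multipliers. For $c\in\C^M$, write
\[
\|c\|_{\max}=\|[c_{\max(i,j)}]\|_\m.
\]
Since $\one_{\max(i,j)\le b}=\one_{i\le b}\one_{j\le b}$, we have
\begin{equation}\label{l1}
\|c\|_{\max}\le2\sum_i|c_i|.
\end{equation}
For the same reason, if $c$ vanishes outside $\{a,\dots,b\}$, then
\begin{equation}\label{cut}
\|c\|_{\max}\le2\|(c_a,\dots,c_b)\|_{\max}.
\end{equation}
Indeed, replace the indices $i,j$ by the nearest points of $\{a,\dots,b\}$ and multiply the resulting matrix by $\one_{\max(i,j)\le b}-\one_{\max(i,j)<a}$.

The test functions $w_Q$ in the next proof are a variant of Alpert's multiwavelets \cite{Al}, with the polynomials replaced by the span of $1$ and $G$.

\begin{lemma}\label{max}
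For every $c\in\C^M$,
\[
\tfrac1{24}W(c)\le\|c\|_{\max}\le2\|c\|_\infty+16W(c).
\]
\end{lemma}

\begin{proof}
Let $G$ take the values $c_i$ on consecutive intervals of lengths $\mu_i$. Let $K_G$ be the operator on $L^2[0,1)$ with kernel $G(\max(s,t))$. It has the same trace norm as the matrix $[\mu_i^{1/2}c_{\max(i,j)}\mu_j^{1/2}]$. Given unit vectors $\alpha,\beta$, we may take $\mu_i=(|\alpha_i|^2+|\beta_i|^2)/2$. Hence
\begin{equation}\label{KG}
\sup_G\|K_G\|_1\le\|c\|_{\max}\le2\sup_G\|K_G\|_1.
\end{equation}
Put $a(Q)=(|Q|m(Q))^{1/2}$, and denote the four children of $Q$, from left to right, by $Q_1,\dots,Q_4$.

\emph{Upper estimate.} Let $K_Q$ be the kernel supported in $Q\times Q$ that equals $G_{Q_i}-G_Q$ on $Q_i\times Q_i$ and $G(\max(s,t))-G_Q$ on $Q_i\times Q_j$ for $i\ne j$. Each of these $16$ blocks has rank at most one and norm at most $a(Q)/2$, so $\|K_Q\|_1\le8a(Q)$. For $s\ne t$, the sum $\sum_QK_Q(s,t)$ telescopes to $G(\max(s,t))-G_{[0,1)}$. Thus
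\[
\|K_G\|_1\le\|c\|_\infty+8V(G).
\]

\emph{Lower estimate.} Write $m_i=m(Q_i)$ and $b(Q)=(|Q|\min(m_2,m_4))^{1/2}$. The functions
\[
e_Q=(|Q|/2)^{-1/2}(\one_{Q_1}-\one_{Q_3})
\]
are orthonormal. When $b(Q)>0$, put
\[
w_Q=m_2^{-1}(G-G_{Q_2})\one_{Q_2}-m_4^{-1}(G-G_{Q_4})\one_{Q_4}.
\]
This function is orthogonal to $\one_Q$ and to $G\one_Q$. On each child of $Q$ it is a linear combination of $1$ and $G$. Consequently the functions $w_Q$ are pairwise orthogonal. Moreover,
\[
\|w_Q\|_2^2=m_2^{-1}+m_4^{-1}\le2/\min(m_2,m_4).
\]
The function $K_Ge_Q$ vanishes on $Q_4$ and equals $(|Q|/8)^{1/2}(G-G_{Q_3})$ on $Q_2$. Therefore $\langle K_Ge_Q,w_Q\rangle=(|Q|/8)^{1/2}$, and
\begin{equation}\label{bQ}
\sum_Qb(Q)\le4\sum_{b(Q)>0}\frac{|\langle K_Ge_Q,w_Q\rangle|}{\|w_Q\|_2}\le4\|K_G\|_1.
\end{equation}

Since $m_1+\dots+m_4\le m(Q)$, we have
\[
\sum_{i=1}^4m_i^{1/2}\le\min(m_2,m_4)^{1/2}+(3m(Q))^{1/2}.
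\]
Multiplying by $(|Q|/4)^{1/2}$ gives
\[
\sum_{i=1}^4a(Q_i)\le\tfrac12b(Q)+\tfrac{\sqrt3}2a(Q).
\]
Summing over $Q$ and using \eqref{bQ}, we obtain
\[
V(G)-a([0,1))\le2\|K_G\|_1+\tfrac{\sqrt3}2V(G).
\]
Since $V(G)<\infty$ and $a([0,1))\le\|c\|_\infty\le\|c\|_{\max}$, it follows from \eqref{KG} that $V(G)\le24\|c\|_{\max}$.
\end{proof}

\begin{proposition}\label{two}
Let $n\ge2$, $\delta>0$, and let $f\in C^n(\R)$ with $f^{(n)}$ bounded. Then
\begin{equation}\label{upper}
N_n(f)\le C\big(\|f^{(n)}\|_\infty+\Theta_n(f;\delta)+\delta^{-1}\|f^{(n-1)}\|_\infty\big).
\end{equation}
If $I$ is an open interval containing $K+[-\delta,\delta]$, then
\begin{equation}\label{lower}
\Theta_n(f;\delta,K)\le C\big(\|f^{(n)}\|_\infty+N_n(f;I)\big).
\end{equation}
\end{proposition}

\begin{proof}
The case $f^{(n)}=0$ is trivial, so assume $\|f^{(n)}\|_\infty=1$. For $w\in\R^n$ and $z\ne z'$,
\begin{equation}\label{diam}
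|f^{[n]}(w,z)-f^{[n]}(w,z')|\le\frac{|z-z'|}{\diam\{w_1,\dots,w_n,z,z'\}}.
\end{equation}
For distinct nodes, the left-hand side is $|z-z'|\,|f^{[n+1]}(w,z,z')|$. The recursion for $f^{[n+1]}$, applied to the two extreme nodes, bounds $|f^{[n+1]}|$ by $2/n!$ divided by the diameter. The general case of \eqref{diam} follows by continuity.

Fix $y\in\R^{n-1}$. After a translation we may assume that $y_1=0$. Put
\[
\varphi(x,z)=f^{[n]}(x,y,z),\qquad g(x)=\varphi(x,0),\qquad S_k=\{x\ne0:\kappa(x)=k\}.
\]
By continuity, the points $x=0$ and $z=0$ do not affect $\|\varphi\|_\m$.

\emph{Step 1: separation of scales.} Let
\[
\Phi(x,z)=g(x)\one_{\kappa(x)>\kappa(z)}+g(z)\one_{\kappa(z)>\kappa(x)}.
\]
We claim that
\begin{equation}\label{Phi}
\|\varphi-\Phi\|_\m\le10.
\end{equation}
For $x\in S_k$, the function $\varphi(x,\cdot)$ is $2^{-k}$-Lipschitz by \eqref{diam}, because $x$ and $y_1=0$ are among the nodes. For $z\in S_l$, regard
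\[
\varphi(x,z)-g(x)=\int_0^z\partial_2\varphi(x,s)\,ds
\]
as an inner product in $L^2(-2^{l+1},2^{l+1})$. This shows that $\varphi(x,z)-g(x)$ has multiplier norm at most $3\cdot2^{l-k}$ on $S_k\times S_l$.

By symmetry of $\varphi$, the norm of $\varphi-\Phi$ on $S_k\times S_l$ is at most $3\cdot2^{-|k-l|}$ for $k\ne l$, and at most $4$ for $k=l$. The blocks with a given value of $k-l$ form a block diagonal function. Summing over these values proves \eqref{Phi}.

If $(h_i)$ is lacunary, the matrices $[\Phi(h_i,h_j)]$ and $[g(h_{\max(i,j)})]$ differ only on the diagonal. Hence
\[
\|(g(h_i))\|_{\max}\le\|[\varphi(h_i,h_j)]\|_\m+11.
\]
When all the $y_j$ coincide, $g=R_0f$. Thus \eqref{lower} follows from Lemma \ref{max}.

\emph{Step 2: one point per scale.} Let $\Lambda$ be the supremum of $\|(g(h_i))\|_{\max}$ over all lacunary sequences. We show that
\begin{equation}\label{Lambda}
\|\Phi\|_\m\le1+9\Lambda.
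\end{equation}
Restrict $x,z$ to a finite set $E\subset\R\setminus\{0\}$. Below, $k$ and $l$ run over a sufficiently large finite interval of $\Z$. Put $c_k=g(2^k)$ and $\Delta(x)=g(x)-c_{\kappa(x)}$. Then
\[
\Phi(x,z)=c_{\max(\kappa(x),\kappa(z))}\one_{\kappa(x)\ne\kappa(z)}+\Delta(x)\one_{\kappa(x)>\kappa(z)}+\Delta(z)\one_{\kappa(z)>\kappa(x)}.
\]
The first term has norm at most $\Lambda+1$.

Let $x_k$ maximize $|\Delta|$ on $(E\cap S_k)\cup\{2^k\}$. The second term is obtained from the matrix $[\Delta(x_k)\one_{k>l}]$ by a substitution and by multiplying rows by scalars of modulus at most $1$. Consider the rows of this matrix with $k$ even. On these rows, the column with an even index $l$ coincides with the column $l+1$, so it suffices to consider odd $l$. Put $c'_k=g(x_k)$ for even $k$ and $c'_k=c_k$ for odd $k$. Then
\[
\Delta(x_k)\one_{k>l}=c'_{\max(k,l)}-c_{\max(k,l)},\qquad k\text{ even},\ l\text{ odd}.
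\]
Both $c$ and $c'$ are values of $g$ on lacunary sequences, so the even rows contribute at most $2\Lambda$. The odd rows, and then the third term, are treated in the same way. This proves \eqref{Lambda}.

\emph{Step 3: coalescing the inner nodes.} Let $D=\max_j|y_j|$. For $0<|h|\le D$, \eqref{diam} gives
\[
|g(h)-g(0)|\le|h|/D.
\]
For $|h|>D$, we replace the nodes $y_j$ by $0$ one at a time and obtain from \eqref{diam} that
\[
|g(h)-R_0f(h)|\le nD/|h|.
\]
Also, $|R_0f(h)|\le2\|f^{(n-1)}\|_\infty/|h|$. Therefore
\[
g(h)=g(0)\one_{|h|\le D}+R_0f(h)\one_{D<|h|\le\delta}+e(h),
\]
where, by \eqref{lac}, $\sum_i|e(h_i)|\le C(1+\delta^{-1}\|f^{(n-1)}\|_\infty)$ along every lacunary sequence.

Along such a sequence, the first term has $\|\cdot\|_{\max}$-norm at most $1$. The second has norm at most $4+32\,\Theta_n(f;\delta)$, by \eqref{cut} and Lemma \ref{max}. The third is controlled by \eqref{l1}. Hence $\Lambda$ is bounded by the right-hand side of \eqref{upper}, uniformly in $y$. Together with \eqref{Phi} and \eqref{Lambda}, this proves \eqref{upper}.
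\end{proof}

\begin{remark}
By the description of bilinear Schur multipliers in \cite{CLPST}, $N_2(f)$ is also the supremum of the norms $\Sc^2\times\Sc^2\to\Sc^1$ of the finite-dimensional multipliers with symbol $f^{[2]}$. Proposition \ref{two} therefore applies to those norms too.
\end{remark}

We record two consequences for smoother functions. If $g\in C^{k+1}(\R)$, then
\[
|g^{[k]}(y+h,y,\dots,y)-g^{(k)}(y)/k!|\le|h|\,\|g^{(k+1)}\|_\infty.
\]
Since $W$ vanishes on constants, Lemma \ref{max}, \eqref{l1} and \eqref{lac} give
\begin{equation}\label{smooth}
\Theta_k(g;\delta)\le C\delta\|g^{(k+1)}\|_\infty.
\end{equation}
Now \eqref{upper} with $\delta=1$ for $k\ge2$, and \eqref{N1} for $k=1$, yield
\begin{equation}\label{Nk}
N_k(g)\le C\big(\|g^{(k-1)}\|_\infty+\|g^{(k)}\|_\infty+\|g^{(k+1)}\|_\infty\big),\qquad k\ge1.
\end{equation}

The next proposition contains the necessity of the oscillation condition. Note that if $f\in C^n_{ub}(\R)$, then any $\Sc^1$-derivative of $f$ of order $k\le n$ coincides with its $\Sc^2$-derivative $L_k(f,\cdot)$, because the embedding $\Sc^1\subset\Sc^2$ is continuous.

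\begin{proposition}\label{necS1}
Let $n\ge2$ and $f\in C^n_{ub}(\R)$. Let $I$ be an open interval containing $K+[-1,1]$, and let $J=I+(-1,1)$. If $f$ is $n$ times Fr\'echet $\Sc^1$-differentiable at $A_J$, then $\lim_{\delta\to0}\Theta_n(f;\delta,K)=0$.
\end{proposition}

\begin{proof}
In this proof, norms of multilinear maps are taken on $\Sc^1$. Let $\gamma$ be given by \eqref{gamma} for $A=A_J$ and $p=1$, and put $f_t=f(\cdot+t)$.

For rational $t\in(-1,1)$, the operator $A_I+t$ is unitarily equivalent to a direct summand of $A_J$. Also $L_k(f,B+t)=L_k(f_t,B)$ for every $B=B^*$. Restricting to operators that act in this summand, we obtain
\[
\|L_{n-1}(f_t,A_I+X)-L_{n-1}(f_t,A_I)-L_n(f_t,A_I)(\,\cdot\,,X)\|\le\gamma(s)
\]
for all small $s$, independently of $t$, and all $X\in\Sc^1_{sa}$ with $\|X\|_1=s$.

Put $u_t=f_t-f$ and compare this inequality with the one for $t=0$. By Lemma \ref{slices}(i),
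\[
\|L_n(u_t,A_I)(\,\cdot\,,X)\|\le2\gamma(s)+2(n-1)!\,N_{n-1}(u_t).
\]
Splitting a general $X$ into its real and imaginary parts and applying Lemma \ref{slices}(ii), we get
\[
N_n(u_t;I)\le4s^{-1}\big(\gamma(s)+(n-1)!\,N_{n-1}(u_t)\big).
\]
As $t\to0$, we have $\|u_t^{(j)}\|_\infty\to0$ for $0\le j\le n$, so $N_{n-1}(u_t)\to0$ by \eqref{Nk}. Letting first $t\to0$ and then $s\to0$ shows that $N_n(u_t;I)\to0$ along rational $t$.

By \eqref{lower}, $\Theta_n(u_t;1,K)\to0$ along rational $t$. The same holds along all real $t$, since $\Theta_n(u_t;1,K)$ is a supremum of continuous functions of $t$.

Finally, $f*\rho_\eps-f$ is an average of the functions $u_t$ with $|t|<\eps$. By convexity and \eqref{smooth}, for $\delta\le1$,
\[
\Theta_n(f;\delta,K)\le\sup_{|t|<\eps}\Theta_n(u_t;1,K)+C\delta\|(f*\rho_\eps)^{(n+1)}\|_\infty.
\]
Let $\delta\to0$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
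Clearly (ii) implies (i). Assume (i). Proposition \ref{nec} for $A_\R$ gives $f\in C^n_{ub}(\R)$. Since $D^1_1f(A_\R)=L_1(f,A_\R)$ is bounded on $\Sc^1$, Lemma \ref{slices}(ii) gives $N_1(f)<\infty$. Proposition \ref{necS1} with $K=I=\R$ completes the proof of (iii).

Assume (iii). Then $N_k(f)<\infty$ for $1\le k\le n$. This is the hypothesis for $k=1$, follows from \eqref{Nk} for $1<k<n$, and follows from \eqref{upper} for $k=n$. By Lemma \ref{slices}(i), each $L_k(f,B)$ is a bounded map $(\Sc^1)^k\to\Sc^1$.

Fix $A=A^*$. We claim that $X\mapsto L_k(f,A+X)$ is continuous on $\Sc^1_{sa}$ in the norm of such maps. Theorem \ref{known}(c) with $p=2$ and Lemma \ref{slices}(i) give
\begin{equation}\label{lip}
\|L_k(g,A+X)-L_k(g,A+X')\|\le(k+1)!\,N_{k+1}(g)\|X-X'\|_1
\end{equation}
whenever $g\in C^{k+1}(\R)$ has bounded $g^{(k)},g^{(k+1)}$. This proves the claim for $k<n$.

For $k=n$, let $g_\eps=f*\rho_\eps$. Then $N_{n+1}(g_\eps)<\infty$ by \eqref{Nk}, so $L_n(g_\eps,A+X)$ is continuous in $X$ by \eqref{lip}. Convexity and translation invariance give $\Theta_n(g_\eps;\delta)\le\Theta_n(f;\delta)$. Moreover, the derivatives of $f-g_\eps$ of orders $n-1$ and $n$ tend to $0$ uniformly. By \eqref{upper},
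\[
\limsup_{\eps\to0}N_n(f-g_\eps)\le C\,\Theta_n(f;\delta)\qquad\text{for every }\delta>0.
\]
Thus $N_n(f-g_\eps)\to0$. By Lemma \ref{slices}(i), $L_n(g_\eps,A+X)\to L_n(f,A+X)$ uniformly in $X$, and the claim follows.

Put $L_0(f,A+X)=\psi(X)$. Theorem \ref{known}(d) with $p=2$ gives, for $1\le k\le n$ and $X,Y\in\Sc^1_{sa}$,
\[
L_{k-1}(f,A+X+Y)-L_{k-1}(f,A+X)=\int_0^1L_k(f,A+X+sY)(\,\cdot\,,Y)\,ds.
\]
By the claim, the integrand is continuous in the norm of multilinear maps on $\Sc^1$. Since $\psi(0)=0$, it follows that $\psi$ is a $C^n$ map from $\Sc^1_{sa}$ to $\Sc^1$, with derivatives $L_k(f,A+X)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Assume differentiability at every bounded self-adjoint operator. Proposition \ref{nec}, applied to operators with spectrum $[-R,R]$, gives $f\in C^n(\R)$. Given a compact $K$, choose bounded intervals $I,J$ as in Proposition \ref{necS1}. Apply that proposition to $\chi f$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $\overline J$. This gives $\Theta_n(f;\delta,K)\to0$.

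Conversely, let $A$ be bounded and let $\chi\in C^\infty_c(\R)$ equal $1$ near $\sigma(A)$. It suffices to verify Theorem \ref{global}(iii) for $\chi f$. This function belongs to $C^n_{ub}(\R)$, and it is operator Lipschitz by \eqref{N1}.

Let $K=\operatorname{supp}\chi+[-1,1]$ and $|h|\le1$. For $y\notin K$ we have $R_y(\chi f)(h)=0$. For $y\in K$, the Leibniz rule for divided differences gives
\begin{align*}
R_y(\chi f)(h)&=\chi(y+h)R_yf(h)+\sum_{j=1}^n\chi^{[j]}(y+h,y,\dots,y)\frac{f^{(n-j)}(y)}{(n-j)!}\\
&=\chi(y)R_yf(h)+b(y)+O(|h|),
\end{align*}
uniformly in $y$, where $b(y)$ does not depend on $h$. As in the proof of \eqref{smooth}, we conclude that
\[
\Theta_n(\chi f;\delta)\le\|\chi\|_\infty\Theta_n(f;\delta,K)+O(\delta)\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{loglog}]
Assume (i), and let $f$ be as in (ii). For $\delta\le1/4$, put
\[
\eps(\delta)=\sup_{r\le\delta}\omega(r)\log_2\log_2(1/r).
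\]
Let $(h_i)$ be lacunary in $[-\delta,\delta]$ and let $c_i=R_yf(h_i)-f^{(n)}(y)/n!$, so that $|c_i|\le\omega(|h_i|)$. Split the indices into the groups
\[
\Gamma_m=\{i:2^m\le\log_2\log_2(1/|h_i|)<2^{m+1}\},\qquad m\ge0.
\]
The group $\Gamma_m$ has at most $2^{2^{m+1}}$ elements, and $|c_i|\le2^{-m}\eps(\delta)$ on it.

On $\Gamma_m\times\Gamma_m$ we have $c_{\max(i,j)}=c_i\one_{i\ge j}+c_j\one_{j>i}$. By the logarithmic bound for triangular truncation, each of these diagonal blocks has multiplier norm at most $C\eps(\delta)$. For $i\in\Gamma_m$ and $j\in\bigcup_{m'>m}\Gamma_{m'}$ we have $c_{\max(i,j)}=c_i$. This rectangle and its transpose therefore contribute at most $2^{1-m}\eps(\delta)$. Hence $\|c\|_{\max}\le C\eps(\delta)$, and Lemma \ref{max} gives $\Theta_n(f;\delta)\le C\eps(\delta)\to0$. Theorems \ref{local} and \ref{global} now yield (ii) and the last assertion.

Suppose that (i) fails. Then there are $\theta>0$ and arbitrarily small $r$ with $\omega(r)\log_2\log_2(1/r)\ge\theta$. Choose $f$ with $f^{(n)}(x)=\frac12\sgn(x)\,\omega(|x|)$. This function satisfies the hypothesis of (ii). Concavity gives $\omega(s|h|)\ge s\,\omega(|h|)$ for $0\le s\le1$, whence
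\[
\sgn(h)R_0f(h)=\frac1{2(n-1)!}\int_0^1(1-s)^{n-1}\omega(s|h|)\,ds\ge\frac{\omega(|h|)}{2(n+1)!}.
\]
For $r$ as above, let $M=4^m$ be the largest power of $4$ with $2^{-2M}\ge r$. Then $2m+3>\log_2\log_2(1/r)$. Consider the lacunary sequence
\[
h_i=(-1)^i2^{i-1-2M},\qquad1\le i\le M,
\]
which lies in $[-2^{-M},2^{-M}]$. Let $G$ take the values $R_0f(h_i)$ on $M$ consecutive intervals of equal length.

These values alternate in sign and have modulus at least $\tau=\omega(r)/(2(n+1)!)$. Hence $m(Q)\ge\tau^2|Q|$ for every $4$-adic $Q$ with $|Q|\ge4^{1-m}$. There are $m$ levels of such intervals, so
\[
\Theta_n(f;2^{-M},\{0\})\ge V(G)\ge m\tau\ge\frac{m}{2m+3}\cdot\frac{\theta}{2(n+1)!}.
\]
The right-hand side stays away from $0$ as $r\to0$. By Theorem \ref{local}, (ii) fails.
\end{proof}

We finish by comparing Theorem \ref{global} with the earlier sufficient conditions.

\begin{example}\label{riesz}
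For $m=1,2,4,8,\dots$ consider the Riesz products
\[
u_m(x)=\prod_{j=m+1}^{2m}\big(1+im^{-1/2}\cos4^jx\big)-1,\qquad\text{and put}\quad u=\sum_mm^{-1/2}u_m.
\]
Each $u_m$ has mean zero, degree at most $2\cdot16^m$, and supremum norm at most $3$. By Bernstein's inequality, the modulus of continuity of $u$ is at most
\[
\sum_m6m^{-1/2}\min(1,16^mr)=O\big((\log(1/r))^{-1/2}\big).
\]
Let $n\ge2$ and let $f$ be periodic with $f^{(n)}=u$. By \eqref{N1} and Corollary \ref{loglog}, $f$ is $n$ times continuously Fr\'echet $\Sc^1$-differentiable at every self-adjoint operator.

On the other hand, $\widehat u(4^j)=i/(2m)$ for $m<j\le2m$, so $\sum_j|\widehat u(4^j)|=\infty$. Thus $f^{(n-1)}$ does not belong to the periodic Besov class $B^1_{11}$. By Peller's necessary condition \cite{Pe1,Pe2}, it is not locally operator Lipschitz.

For $g\in VC^n(\R)$, however, $g^{(n-1)}$ is locally operator Lipschitz. Indeed,
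\[
(g^{(n-1)})^{[1]}(x,z)=(n-1)!\sum_{j=1}^ng^{[n]}(\underbrace{x,\dots,x}_j,\underbrace{z,\dots,z}_{n+1-j}),
\]
and each summand is locally a Schur multiplier. So $f$ belongs neither to $VC^n(\R)$ nor to $B^n_{\infty1}(\R)$.
\end{example}

\end{document}
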